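\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ad}{ad}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dg}{\mathrm{d}}

\begin{document}

\title{\textsc{Stationary systems of multicomponent AKNS hierarchies}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We separate variables in the stationary systems of the $N\times N$ AKNS hierarchies, for every order and for arbitrary multiplicities of the eigenvalues of the leading matrix. The vector and matrix nonlinear Schrödinger hierarchies are included. On an explicit dense open set, each system is the product of a generalized Stäckel system and a symplectic manifold on which all flows are trivial. The transformation from jet variables and its inverse are explicit, and both stay regular when separation coordinates collide. We also prove that the flows of the hierarchy account for all degrees of freedom of the Stäckel factor.
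\end{abstract}

\section{Introduction}

The Hamiltonian theory of stationary flows of soliton hierarchies goes back to Bogoyavlenskii and Novikov \cite{BN}. Błaszak, Marciniak and Szablikowski studied such a flow together with the other flows of the hierarchy, and called the result a stationary system. They found Stäckel representations of the stationary KdV and coupled KdV systems \cite{KdV,cKdV}. In \cite{BMS} they treated the AKNS hierarchy \cite{AKNS}. Their theorem gives a change of variables that turns its $n$-th stationary system into the Stäckel system with the separation curve
\begin{equation}\label{old}
\lambda^{2n}+\sum_{k=1}^nH_k\lambda^{n-k}=\mu^2 .
\end{equation}

That hierarchy is the case $N=2$ of the hierarchies attached to the problem $\Psi_x=(\lambda A+Q)\Psi$, where $A$ is a constant diagonal $N\times N$ matrix. Let $d_1,\dots,d_s$ be the multiplicities of its eigenvalues. Much is known when all $d_a=1$. The stationary equations are then integrable \cite{FNR,Dickey}. For Lax matrices whose leading term has simple spectrum, separation coordinates on a dense set are given by the construction of Sklyanin \cite{Skl} and of Adams, Harnad and Hurtubise \cite{AHH,AHH2}, see also \cite{Scott,Gekh}. The relation of these coordinates to Hilbert schemes of points is explained in \cite{Hur,GNR}, and recently in \cite{Hodge}.

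The vector and matrix nonlinear Schrödinger (NLS) hierarchies \cite{FK} have repeated eigenvalues, and then this construction gives too few coordinates. The difficulty is pointed out in \cite{AHH}, where it is handled for the two-component NLS equation by passing to a constrained submanifold. Stationary and finite-gap solutions of the vector equation are studied further in \cite{Wright,EEI}. For arbitrary $d_a$, Hiroe and Yamakawa \cite{HY} identified the relevant coadjoint orbits with symplectic vector spaces, but their coordinates are not separation coordinates.

Here we extend the theorem of \cite{BMS} to all $N$, all multiplicities and all orders $n$, with arbitrary lower order flows added to the stationary one. Suppose first that $d_a\leqslant n(N-d_a)$ for all $a$, and put
\begin{equation}\label{D}
D=n\sum_{a<b}d_ad_b-\frac12\sum_a d_a(d_a-1).
\end{equation}
We remove from the stationary manifold the zero set of one integral of motion, which is a nonzero constant if all $d_a=1$. We prove that what remains is isomorphic to $\mathcal S\times\mathcal P$ (Theorem~\ref{main}). The factor $\mathcal S$ is the phase space of a Stäckel system with $D$ degrees of freedom and an explicit separation curve. The factor $\mathcal P$ is a matrix group of dimension $\sum_ad_a(d_a-1)$, and it supplies the missing coordinates. The hierarchy has exactly $D$ independent flows on the stationary manifold (Theorem~\ref{rank}). If some $d_a$ exceeds $n(N-d_a)$, the same conclusions hold on a dense open set with $d_a$ replaced by this bound and with a larger trivial factor (Theorem~\ref{large}).

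The coordinates on $\mathcal S$ and their canonical brackets are those of \cite{AHH,Skl}; we include a short proof of the brackets that makes no assumption on the leading term. The group $\mathcal P$ is a product of affine groups, whose open coadjoint orbits are classical \cite{Rais}. To our knowledge, the product decomposition, with its exact domain, image and inverse, and the count of independent flows are new.

Section~\ref{s2} recalls the hierarchy, and Section~\ref{s3} describes its stationary systems. In Section~\ref{s4} we construct the Stäckel systems. In Section~\ref{s5} we identify the two classes of systems and count the flows. Section~\ref{s6} treats the remaining multiplicities and ends with examples.

\section{The multicomponent AKNS hierarchy and its Lax representation}\label{s2}

We work over $\C$. If the constants $\alpha_a$ and the polynomials $\theta_a$ below are real, the isomorphisms that we construct are defined over $\mathbb R$.

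Let $V=\C^N=V_1\oplus\dots\oplus V_s$, where $s\geqslant2$ and $\dim V_a=d_a$, and let $E_a$ be the projector onto $V_a$. The block-diagonal and off-diagonal parts of a matrix $M$ are denoted by $M^{\dg}$ and $M^{\mathrm o}$. For a Laurent series in $\lambda^{-1}$, we write $[\,\cdot\,]_+$ for the polynomial part, $[\,\cdot\,]_-$ for the rest, $\res$ for the coefficient of $\lambda^{-1}$ and $\deg$ for the highest exponent. We put $\mathcal O=\C[[\lambda^{-1}]]$ and $\langle X,Y\rangle=\res\tr XY$.

Consider
\[
\mathbb L=\lambda A+Q,\qquad A=\sum_a\alpha_aE_a,\qquad Q=Q^{\mathrm o},
\]
with distinct constants $\alpha_a$. The entries of $Q$ are the fields, and $Q^{(k)}$ is the $k$-th $x$-derivative of $Q$. As in \cite{DS}, there is a unique series $g=1+\sum_{i\geqslant1}g_i\lambda^{-i}$ with off-diagonal coefficients such that
\[
g_x=\mathbb Lg-g(\lambda A+\Lambda),\qquad \Lambda=(Qg)^{\dg}.
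\]
Indeed, this equation is the recursion
\begin{equation}\label{rec}
[A,g_1]=-Q,\qquad [A,g_{i+1}]=(g_i)_x-(Qg_i)^{\mathrm o}+\sum_{j=1}^{i-1}g_j(Qg_{i-j})^{\dg},
\end{equation}
and $\ad_A$ is invertible on off-diagonal matrices. Thus $g_i$ equals $-\ad_A^{-i}Q^{(i-1)}$ plus a polynomial in lower derivatives.

We shall use the following property of $g$:
\begin{equation}\label{diag}
Y_x=[\mathbb L,Y]\quad\Longrightarrow\quad g^{-1}Yg\ \text{ is block-diagonal}.
\end{equation}
To see it, note that $Z=(g^{-1}Yg)^{\mathrm o}$ satisfies $Z_x=[\lambda A+\Lambda,Z]$. The leading coefficient of $Z$ therefore commutes with $A$, so $Z=0$.

The series $\mathcal U_a=gE_ag^{-1}$ satisfy $(\mathcal U_a)_x=[\mathbb L,\mathcal U_a]$. With $\mathbb U_{a,k}=[\lambda^{k-1}\mathcal U_a]_+$, the hierarchy is
\begin{equation}\label{hier}
Q_{t_{a,k}}=\bm K_{a,k}:=(\mathbb U_{a,k})_x+[\mathbb U_{a,k},\mathbb L]=[A,\res\lambda^{k-1}\mathcal U_a],
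\end{equation}
where $a=1,\dots,s$ and $k\geqslant1$. The series $Y=(\mathcal U_b)_{t_{a,k}}-[\mathbb U_{a,k},\mathcal U_b]$ satisfies $Y_x=[\mathbb L,Y]$, and $g^{-1}Yg$ is a commutator with $E_b$, hence off-diagonal. By \eqref{diag},
\begin{equation}\label{Ut}
(\mathcal U_b)_{t_{a,k}}=[\mathbb U_{a,k},\mathcal U_b].
\end{equation}
It follows in the standard way that the flows \eqref{hier} commute \cite{DS,Dickey}. The translation in $x$ is $\sum_a\alpha_a\bm K_{a,2}$. For $N=2$ and $A=\operatorname{diag}(-1,1)$, the flows of \cite{BMS} are $\bm K_k=\bm K_{2,k}-\bm K_{1,k}$.

\section{Stationary systems}\label{s3}

Fix $n\geqslant1$ and polynomials $\theta_a(\lambda)=c_a\lambda^n+\dots$ of degree at most $n$, with distinct $c_1,\dots,c_s$. Put
\[
\Theta=\sum_a\theta_aE_a,\qquad C=\sum_ac_aE_a,\qquad L=[g\Theta g^{-1}]_+ .
\]
The stationary flow is
\begin{equation}\label{stat}
L_x=[\mathbb L,L],\qquad\text{that is,}\qquad [A,\res g\Theta g^{-1}]=0 .
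\end{equation}
Its second form is a linear combination of the $\bm K_{a,k}$ with $k\leqslant n+1$. The coefficient of $\lambda^{n-i}$ in $g\Theta g^{-1}$ is $[g_i,C]$ plus a polynomial in $g_1,\dots,g_{i-1}$. Since the $c_a$ are distinct, \eqref{stat} expresses $Q^{(n)}$ as a polynomial in lower derivatives. The stationary manifold $\M_n$ is thus an affine space with jet coordinates $Q,\dots,Q^{(n-1)}$, of dimension $2n\sum_{a<b}d_ad_b$. By the \emph{$n$-th stationary system} we mean the restriction of all flows \eqref{hier} to $\M_n$.

The maps $(Q,\dots,Q^{(n-1)})\mapsto(g_1,\dots,g_n)\mapsto L$ are triangular, so the jet coordinates are polynomials in the coefficients of $L$. Let $\mathcal G$ be the group of matrix series $1+O(\lambda^{-1})$. Every $\gamma\in\mathcal G$ is the product of a series with off-diagonal coefficients in all negative degrees and of $\gamma^{\dg}$, which commutes with $\Theta$. Hence $L$ identifies $\M_n$ with a coadjoint orbit,
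\begin{equation}\label{orbit}
\M_n\cong\bigl\{[\gamma\Theta\gamma^{-1}]_+:\gamma\in\mathcal G\bigr\},
\end{equation}
and $Q=[\gamma_1,A]$ if $\gamma=1+\gamma_1\lambda^{-1}+\dots$.

We give $\M_n$ the Lie--Poisson structure of the orbit. For a function $h$, let $\nabla h=O(\lambda^{-1})$ be any series with $dh=\langle\nabla h,dL\rangle$ on $\M_n$. Then
\begin{equation}\label{LP}
\{h_1,h_2\}=\langle[\nabla h_2,\nabla h_1],L\rangle ,
\end{equation}
and the flow $\dot L=\{L,h\}$ is $\dot L=[L,\nabla h]_+$. We normalize the symplectic form $\omega$ so that $\{\lambda,\mu\}=1$ corresponds to $d\lambda\wedge d\mu$. Its pull-back to $\mathcal G$ is $d\vartheta$, where
\begin{equation}\label{pot}
\vartheta=\langle\Theta,\gamma^{-1}d\gamma\rangle .
\end{equation}

By \eqref{diag} and \eqref{stat}, on $\M_n$ we have
\begin{equation}\label{X}
L=g\bigl(\Theta+\lambda^{-1}X\bigr)g^{-1},\qquad X=X_1\oplus\dots\oplus X_s,
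\end{equation}
where $X_a$ is a $d_a\times d_a$ matrix over $\mathcal O$. Define
\begin{equation}\label{Phi}
h_{a,k}=\res\lambda^{k-2}\tr X_a,\qquad \Phi=\Phi_1\oplus\dots\oplus\Phi_s=X|_{\lambda=\infty}=-(\res g\Theta g^{-1})^{\dg}.
\end{equation}
The last expression involves only $g_1,\dots,g_n$, because $[g_{n+1},C]$ is off-diagonal.

\begin{lemma}\label{ham}
On $\M_n$ the flow $\bm K_{a,k}$ has the Lax form $L_{t_{a,k}}=[\mathbb U_{a,k},L]$ and the Hamiltonian $h_{a,k}$. For a constant block-diagonal matrix $Y$, the function $\tr Y\Phi$ generates the flow $\dot L=[Y,L]$. The matrix $\Phi$ is constant along all flows of the hierarchy.
\end{lemma}

\begin{proof}
Differentiating \eqref{X} along $\M_n$ gives
\[
d\tr(\lambda^{-1}YX)=\tr(gYg^{-1}dL)+\lambda^{-1}\tr\bigl([Y,X]\,g^{-1}dg\bigr).
\]
For $Y=E_a$ the last term vanishes, so $\nabla h_{a,k}=[\lambda^{k-1}\mathcal U_a]_-$. By \eqref{Ut}, $(g\Theta g^{-1})_{t_{a,k}}=[g\Theta g^{-1},\nabla h_{a,k}]$, and the polynomial part of this is $L_{t_{a,k}}=[L,\nabla h_{a,k}]_+$. The Lax form follows because $\mathcal U_a$ commutes with $L$.

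For general $Y$ the last term is $O(\lambda^{-2})$, so $\nabla\tr Y\Phi=gYg^{-1}-Y$. As $[L,gYg^{-1}]=O(\lambda^{-1})$, the flow is $\dot L=[Y,L]$. This flow conjugates $X$ and preserves every $h_{a,k}$. Hence $\{\tr Y\Phi,h_{a,k}\}=0$.
\end{proof}

\section{Stäckel systems generated by spectral curves}\label{s4}

In this section and the next we assume that the multiplicities are \emph{balanced}:
\begin{equation}\label{bal}
d_a\leqslant n(N-d_a),\qquad a=1,\dots,s .
\end{equation}
Choose a basis $e_{a,1},\dots,e_{a,d_a}$ of each $V_a$, and put $v=\sum_ae_{a,1}$. Let $J$ be the shift $Je_{a,j}=e_{a,j+1}$, with $Je_{a,d_a}=0$. Let $R=\C[\lambda,\mu]$, and let $R_N\subset R$ consist of the polynomials of degree less than $N$ in $\mu$. Put
\[
F_0=\prod_a(\mu-\theta_a)^{d_a},\qquad z_a=\lambda(\mu-\theta_a),\qquad \zeta=\sum_{a}\sum_{j=1}^{d_a}z_a^{-j}e_{a,j}.
\]
The column $\zeta$ satisfies
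\begin{equation}\label{zeta}
(\mu-\Theta-\lambda^{-1}J)\zeta=\lambda^{-1}v .
\end{equation}
For $f\in R_N$, the expansion in partial fractions with respect to $\mu$ reads $f/F_0=\hat f\zeta$. Here $\hat f$ is a uniquely determined row of rational functions of $\lambda$, which we expand at infinity. The separation curve will be built from the space
\[
W=\{f\in R_N:\deg\hat f\leqslant0\}.
\]

This space has an explicit basis. Start with $\bm m^{(0)}=(d_1,\dots,d_s)$, and obtain $\bm m^{(l+1)}$ from $\bm m^{(l)}$ by lowering one of its largest entries by one. The sum of the entries of $\bm m^{(l)}$ is $N-l$. For $l=0,\dots,N-1$ put
\[
\psi_l=\prod_a(\mu-\theta_a)^{d_a-m_a^{(l)}},\qquad n_l=n(N-l)-(n+1)\max_am^{(l)}_a+1 .
\]

\begin{lemma}\label{basis}
The polynomials $\lambda^i\psi_l$ with $0\leqslant i<n_l$ form a basis of $W$. We have $1\in W$, and $\dim W$ is the number $D$ in \eqref{D}. There is a column $\varphi$ of $N$ elements of $R_N$ such that the $N\times N$ matrix $\hat\varphi$ equals $\lambda\cdot1+O(1)$.
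\end{lemma}

\begin{proof}
Fix $l$ and write $\bm m=\bm m^{(l)}$, so that $\psi_l/F_0=\lambda^{N-l}\prod_bz_b^{-m_b}$. We have $z_b=z_a+\lambda(\theta_a-\theta_b)$, and $\lambda(\theta_a-\theta_b)$ has degree $n+1$ for $b\neq a$. Expand at $z_a=0$. If $m_a>0$, the coefficient of $z_a^{-m_a}$ has degree
\[
N-l-(n+1)(N-l-m_a)=(n+1)m_a-n(N-l),
\]
and the coefficients of the lower order poles have smaller degrees. Hence $\deg\hat\psi_l=1-n_l$.

Let $a$ be the index that is lowered at step $l$. The leading coefficient of $\hat\psi_l$ has a nonzero entry at position $(a,m_a)$, while all $\hat\psi_{l'}$ with $l'>l$ vanish there. So the $N$ leading coefficients are linearly independent. Also, $\psi_l$ is monic of degree $l$ in $\mu$, so the $\psi_l$ form a $\C[\lambda]$-basis of $R_N$. For $f=\sum_lu_l(\lambda)\psi_l$ we therefore have
\[
\deg\hat f=\max_l(\deg u_l+1-n_l).
\]
This gives the basis of $W$.

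With the same $a$,
\begin{equation}\label{nl}
n_l=n\sum_{b\neq a}m_b-(m_a-1).
\end{equation}
If no entry other than the $a$-th has been lowered before step $l$, then $n_l\geqslant1$ by \eqref{bal}. In particular $\psi_0=1\in W$. Otherwise some $m_b$ with $b\ne a$ was a largest entry when it was last lowered. Then $m_b\geqslant m_a-1$, and $n_l\geqslant(n-1)(m_a-1)\geqslant0$. Thus $\dim W=\sum_ln_l$. At step $l$ the sum $\sum_{b<c}m_bm_c$ drops by $\sum_{b\ne a}m_b$, so adding up \eqref{nl} gives \eqref{D}. Finally, the entries of $\varphi$ are suitable linear combinations of the polynomials $\lambda^{n_l}\psi_l$.
\end{proof}

Denote this basis of $W$ by $w_1=1,w_2,\dots,w_D$. Our separation curve is
\begin{equation}\label{curve}
F(\lambda,\mu):=F_0(\lambda,\mu)+\sum_{k=1}^DH_kw_k(\lambda,\mu)=0 .
\end{equation}
Let $\lambda_i,\mu_i$, $i=1,\dots,D$, be canonical coordinates. The separation relations
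\begin{equation}\label{sep}
F(\lambda_i,\mu_i)=0,\qquad i=1,\dots,D,
\end{equation}
are linear in the $H_k$, with the Stäckel matrix $S_{ik}=w_k(\lambda_i,\mu_i)$. They define a Stäckel system in the generalized sense of \cite{BS}, where the relations need not be quadratic in the momenta.

The $H_k$ are functionally independent. Indeed, the curve $F_0=c$ belongs to the family \eqref{curve} and is reduced for generic $c$. No nonzero element of $W\subset R_N$ vanishes on it. So we can choose $D$ points on it with $\det S\neq0$ and $F_\mu\neq0$, and there $\partial H/\partial\mu=-S^{-1}\operatorname{diag}(F_\mu(\lambda_i,\mu_i))$ is invertible. Solving $F=0$ locally for $\mu$ gives the separated generating function $\sum_i\int^{\lambda_i}\mu(\lambda,H)\,d\lambda$. Hence the $H_k$ are in involution, and their flows are linear in the coordinates
\begin{equation}\label{abel}
\beta_k=-\sum_{i=1}^D\int^{\lambda_i}\frac{w_k\,d\lambda}{F_\mu}.
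\end{equation}

For $N=2$, the Viète coordinates used in \cite{BMS} allow the points $(\lambda_i,\mu_i)$ to collide. In general this role is played by the Hilbert scheme, that is, by the variety of ideals $I\subset R$ of codimension $D$. We need two facts about it, see also \cite[Chapter~1]{Nak}. It is smooth and irreducible of dimension $2D$, so the ideals of $D$ distinct points are dense in it \cite{Fog}. The form $\sum_id\lambda_i\wedge d\mu_i$ extends from these ideals to an algebraic symplectic form $\omega_{\mathcal S}$ \cite{Beau}. As the phase space of the Stäckel system we take the nonempty open subset
\[
\mathcal S=\{I:R=I\oplus W\}.
\]
The ideal of $D$ distinct points lies in $\mathcal S$ exactly when $\det S\neq0$. Let $\Pi_I:R\to W$ be the projection along $I$. For distinct points it is interpolation by elements of $W$, and it is given by Cramer's rule. The coefficients of $\Pi_If$ are regular functions on $\mathcal S$ for every $f\in R$. The relations \eqref{sep} become
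\begin{equation}\label{FI}
F=F_0-\Pi_IF_0 ,
\end{equation}
so the $H_k$ are regular on all of $\mathcal S$.

\section{Stäckel representation of the stationary systems}\label{s5}

For $L\in\M_n$ let
\begin{equation}\label{f}
f=\adj\bigl(\mu-L(\lambda)\bigr)v,\qquad I=(f_1,\dots,f_N)\subset R,
\end{equation}
where $\adj$ is the adjugate matrix. Define $p=p_1\oplus\dots\oplus p_s$ by
\begin{equation}\label{p}
\adj(z-\Phi_a)\,e_{a,1}=\sum_{j=1}^{d_a}z^{d_a-j}\,p_ae_{a,j}.
\end{equation}
Then $pv=v$ and $\det p_a=\det(e_{a,1},\Phi_ae_{a,1},\dots,\Phi_a^{d_a-1}e_{a,1})$. Multiplying \eqref{p} by $z-\Phi_a$ shows that
\begin{equation}\label{pJ}
\text{the image of $pJ-\Phi p$ lies in the span of $e_{1,1},\dots,e_{s,1}$.}
\end{equation}
Put
\[
\M_n^\circ=\{L\in\M_n:\det p\neq0\},\qquad \mathcal P=\{p\in GL(V_1)\times\dots\times GL(V_s):pv=v\}.
\]
By Lemma~\ref{ham}, $p$ is an integral of motion, so $\M_n^\circ$ is invariant under all flows. We study the map $\sigma(L)=(I,p)$.

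\begin{lemma}\label{direct}
For $L\in\M_n$ we have $\det(\mu-L)\in F_0+W$ and $\hat f=\lambda p+O(1)$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the $\mathcal O$-span of $1$ and of all $z_a^{-j}$, $j\geqslant 1$. For $a\neq b$,
\begin{equation}\label{zz}
z_a^{-1}z_b^{-1}=\frac{z_a^{-1}-z_b^{-1}}{\lambda(\theta_a-\theta_b)} .
\end{equation}
Thus $\mathcal A$ is a ring, and $z_a^{-i}z_b^{-j}\in\lambda^{-n-1}\mathcal A$ for $i,j\geqslant1$. By \eqref{X},
\begin{equation}\label{FF0}
\frac{\det(\mu-L)}{F_0}=\prod_a\det(1-z_a^{-1}X_a)\in\mathcal A ,
\end{equation}
which is the first claim. Likewise, the component of $g^{-1}f/(\lambda F_0)$ in $V_a$ is
\[
z_a^{-d_a}\adj(z_a-X_a)\,E_ag^{-1}v\,\prod_{b\neq a}\det(1-z_b^{-1}X_b).
\]
Its entries lie in $\mathcal A$. Modulo $\lambda^{-1}\mathcal A$ it equals $z_a^{-d_a}\adj(z_a-\Phi_a)e_{a,1}=pE_a\zeta$.
\end{proof}

\begin{lemma}\label{iso}
The map $\sigma$ is an isomorphism of algebraic varieties $\M_n^\circ\to\mathcal S\times\mathcal P$, and $\det(\mu-L)$ is the polynomial \eqref{FI}. With $\varphi$ as in Lemma~\ref{basis}, the inverse map is
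\begin{equation}\label{inv}
f=p(\varphi-\Pi_I\varphi),\qquad \gamma=\lambda^{-1}\hat f,\qquad L=[\gamma\Theta\gamma^{-1}]_+ .
\end{equation}
\end{lemma}

\begin{proof}
We begin with a division argument. Let $f$ be any column of $N$ elements of $R_N$ with $\hat f=\lambda p+O(1)$ and $p$ invertible. We claim that
\begin{equation}\label{div}
R_N=W\oplus\C[\lambda]f_1\oplus\dots\oplus\C[\lambda]f_N .
\end{equation}
For a nonzero row $\xi(\lambda)$ of polynomials, $\deg\xi\hat f=\deg\xi+1>0$, so the sum is direct. If $u\in R_N$ and $\deg\hat u=k>0$, we can lower this degree by subtracting $\lambda^{k-1}\xi f$ with a constant row $\xi$. So the sum is all of $R_N$.

\emph{The direct map.} Let $L\in\M_n^\circ$, let $f$ and $I$ be given by \eqref{f}, and put $F=\det(\mu-L)$. The identity
\begin{equation}\label{Lf}
(\mu-L)f=Fv
\end{equation}
shows that $F\in I$ and that $I=FR+\sum_i\C[\lambda]f_i$. As $R=FR\oplus R_N$, Lemma~\ref{direct} and \eqref{div} give $R=I\oplus W$. Since $F\in I\cap(F_0+W)$, formula \eqref{FI} holds. The only division needed to compute $\Pi_I$ is by $\det p$. The same argument therefore works over the ring of regular functions on $\M_n^\circ$, and $\sigma$ is a morphism.

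\emph{The inverse map.} Given $(I,p)\in\mathcal S\times\mathcal P$, define $F$ by \eqref{FI} and $f,\gamma$ by \eqref{inv}. Since $I\cap W=0$, this $f$ is the only column with entries in $I\cap R_N$ and $\hat f=\lambda p+O(1)$. By \eqref{div}, its entries form a $\C[\lambda]$-basis of $I\cap R_N$. The coefficient of $\mu^{N-1}$ in $f$ is $\gamma v$. It is a polynomial in $\lambda$ that tends to $pv=v$ at infinity, so $\gamma v=v$. Hence the entries of $\mu f-Fv$ lie in $I\cap R_N$, and \eqref{Lf} holds for a unique polynomial matrix $L(\lambda)$.

Write $F/F_0=1+\phi\zeta$, where the row $\phi$ has entries in $\mathcal O$. Divide \eqref{Lf} by $F_0$ and use \eqref{zeta} and $\gamma v=v$. Comparing the coefficients of $\zeta$ gives
\begin{equation}\label{comp}
L=\gamma\bigl(\Theta+\lambda^{-1}(J-v\phi)\bigr)\gamma^{-1}.
\end{equation}
Thus $L=[\gamma\Theta\gamma^{-1}]_+$. As $\gamma p^{-1}\in\mathcal G$ and $p$ commutes with $\Theta$, the matrix $L$ lies in the orbit \eqref{orbit}. It depends regularly on $(I,p)$.

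\emph{The two maps are mutually inverse.} By \eqref{comp}, \eqref{zeta} and the formula for the determinant of a rank one perturbation, $\det(\mu-L)=F_0(1+\phi\zeta)=F$. Then \eqref{Lf} gives $f=\adj(\mu-L)v$. By Lemma~\ref{direct}, the matrix \eqref{p} of $L$ is the given $p$. The ideal of $L$ is contained in $I$, and both are complementary to $W$, so they coincide. Conversely, suppose that $(I,p)=\sigma(L)$ for some $L\in\M_n^\circ$. By the uniqueness of $F$ and $f$, the construction returns $\det(\mu-L)$ and $\adj(\mu-L)v$, and hence $L$ itself.
\end{proof}

In particular $\M_n^\circ$ is nonempty, and so it is dense in $\M_n$. The coefficients of $f$ with respect to $\mu$ are triangular combinations of the vectors $L^jv$. By \eqref{div}, the characteristic polynomial of multiplication by $\lambda$ on $R/I$ is therefore proportional to
\begin{equation}\label{B}
B(\lambda)=\det(v,Lv,\dots,L^{N-1}v).
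\end{equation}
The $\lambda_i$ are the roots of $B$. At a simple root, $\mu_i$ is the eigenvalue of $L(\lambda_i)$ on the quotient of $V$ by the span of the vectors $L(\lambda_i)^jv$.

\begin{lemma}\label{symp}
Under $\sigma$ we have $\omega=\omega_{\mathcal S}-d\tr(Jp^{-1}dp)$.
\end{lemma}

\begin{proof}
It is enough to work on the dense set where $I$ is the ideal of $D$ points with distinct $\lambda_i$. The ideal $I$ is generated by the maximal minors of the map $M:V\to V/\C v$ induced by $\mu-L(\lambda)$. At $(\lambda_i,\mu_i)$ this map has rank exactly $N-2$, since otherwise all minors would vanish to second order. So there is a row $\xi_i\ne0$ with
\[
\xi_iv=0,\qquad \xi_iL(\lambda_i)=\mu_i\xi_i ,
\]
and the kernel $Z_i=\{y:(\mu_i-L(\lambda_i))y\in\C v\}$ is two-dimensional.

Near this point, row and column operations reduce $M$ to the direct sum of an identity matrix and a row $(x_1,x_2)$. The functions $x_1,x_2$ generate $I$ locally, so their differentials are independent. These differentials are $\xi_i(d\mu-L_\lambda d\lambda)y$, with $y$ running over a basis of $Z_i$. Hence $Z_i$ has a basis $y_i',y_i''$ such that
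\[
\xi_iy_i'=0,\quad \xi_iL_\lambda(\lambda_i)y_i'=1,\qquad \xi_iy_i''=1,\quad \xi_iL_\lambda(\lambda_i)y_i''=0 .
\]
Now vary $L$ in the equation $\xi_i(\mu_i-L(\lambda_i))=0$ and apply the result to $y_i'$ and $y_i''$. The term with $d\xi_i$ drops out because $d\xi_i\,v=0$. We obtain
\begin{equation}\label{grad}
\nabla\lambda_i=-\frac{y_i'\xi_i}{\lambda-\lambda_i},\qquad \nabla\mu_i=\frac{y_i''\xi_i}{\lambda-\lambda_i}.
\end{equation}

For $y\in Z_i$ and $\tilde y\in Z_j$, the bracket \eqref{LP} of functions with gradients $y\xi_i/(\lambda-\lambda_i)$ and $\tilde y\xi_j/(\lambda-\lambda_j)$ is
\begin{equation}\label{br}
(\xi_jy)(\xi_i\Delta\tilde y)-(\xi_i\tilde y)(\xi_j\Delta y),\qquad \Delta=\frac{L(\lambda_i)-L(\lambda_j)}{\lambda_i-\lambda_j},
\end{equation}
where $\Delta=L_\lambda(\lambda_i)$ if $i=j$. Let $i\neq j$ and $\kappa=(\mu_i-\mu_j)/(\lambda_i-\lambda_j)$. Since $\xi_i$ and $\xi_j$ annihilate $v$, we have $\xi_i\Delta\tilde y=\kappa\,\xi_i\tilde y$ and $\xi_j\Delta y=\kappa\,\xi_jy$. So \eqref{br} vanishes. For $i=j$, $y=-y_i'$ and $\tilde y=y_i''$ it equals $1$. Therefore
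\begin{equation}\label{can}
\{\lambda_i,\lambda_j\}=\{\mu_i,\mu_j\}=0,\qquad\{\lambda_i,\mu_j\}=\delta_{ij}.
\end{equation}

Conjugation of $L$ by $k\in\mathcal P$ replaces $f$ by $kf$. It preserves $I$ and replaces $p$ by $kp$. Let $Y$ belong to the Lie algebra of $\mathcal P$, so that $Ye_{a,1}=0$ for all $a$. By Lemma~\ref{ham} and \eqref{pJ}, the vector field $\dot I=0$, $\dot p=Yp$ has the Hamiltonian $\tr Y\Phi=\tr(YpJp^{-1})$, which does not depend on $I$. These fields span the tangent spaces of $\mathcal P$, so the two factors are $\omega$-orthogonal. On the first factor $\omega=\omega_{\mathcal S}$ by \eqref{can}. On the second, the value of $\omega$ on the fields of $Y_1$ and $Y_2$ is $\tr([Y_1,Y_2]\,pJp^{-1})$. By the Maurer--Cartan equation, this is also the value of $-d\tr(Jp^{-1}dp)$.
\end{proof}

Canonical coordinates on $\mathcal P$ come from the Gauss decomposition $p=bu$, where $b$ is lower triangular and $u$ is upper unitriangular. We have
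\[
\tr(Jp^{-1}dp)=\tr(b^{-1}pJp^{-1}db)+d\tr(Ju).
\]
As $be_{a,1}=e_{a,1}$, by \eqref{pJ} we may replace $pJp^{-1}$ by $\Phi$ here. On the dense set where the decomposition exists and the $\lambda_i$ are distinct, this gives
\begin{equation}\label{darb}
\omega=\sum_{i=1}^Dd\lambda_i\wedge d\mu_i+\sum_a\ \sum_{2\leqslant j\leqslant i\leqslant d_a}d(b_a)_{ij}\wedge d(b_a^{-1}\Phi_a)_{ji}.
\end{equation}

It remains to express the Hamiltonians of the hierarchy through the $H_k$. Give $\lambda$ the weight $1$ and $\mu$ the weight $n$. By Lemma~\ref{basis}, all $w_k$ have weighted degree less than $nN$. So $\lambda^{-nN}F(\lambda,\lambda^n\tilde\mu)$ is a monic polynomial in $\tilde\mu$ over $\C[H][\lambda^{-1}]$, congruent to $\prod_a(\tilde\mu-c_a)^{d_a}$ modulo $\lambda^{-1}$. By Hensel's lemma this factorization lifts uniquely to $\C[H][[\lambda^{-1}]]$. By uniqueness and \eqref{X}, the corresponding factors of $F$ are $\det(\mu-\theta_a-\lambda^{-1}X_a)$. Hence all $h_{a,k}$ are polynomials in $H_1,\dots,H_D$.

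Moreover, by \eqref{zz} and \eqref{FF0} the coefficient of $z_a^{-1}$ in $F/F_0$ is $-\tr X_a+O(\lambda^{-n-1})$. It follows that
\begin{equation}\label{lin}
h_{a,k}=-\res\Bigl(\lambda^{k-1}\operatorname*{Res}_{\mu=\theta_a}\frac{F}{F_0}\Bigr),\qquad k=1,\dots,n+1 .
\end{equation}
Together with Lemmas~\ref{ham}, \ref{iso} and \ref{symp}, this proves our main result.

\begin{theorem}\label{main}
Assume \eqref{bal}. The map $\sigma$ given by \eqref{f} and \eqref{p} is a symplectic isomorphism from the dense invariant open set $\M_n^\circ\subset\M_n$ onto $\mathcal S\times\mathcal P$. Its inverse is \eqref{inv}, and it takes the spectral curve $\det(\mu-L)=0$ to the separation curve \eqref{curve}.

Each flow $\bm K_{a,k}$ fixes $p$ and acts on $\mathcal S$ as a flow of the Stäckel system \eqref{sep}. Its Hamiltonian is a polynomial in $H_1,\dots,H_D$, and for $k\leqslant n+1$ it is the linear form \eqref{lin}. Thus the stationary system is Liouville integrable and completely separable in the coordinates \eqref{darb}. If all $d_a=1$, then $\mathcal P$ is a point and $\M_n\cong\mathcal S$.
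\end{theorem}

Since $\M_n^\circ$ is invariant, this representation holds along the whole of any solution that starts in $\M_n^\circ$. The sets $\M_n^\circ$ for different choices of the vectors $e_{a,1}$ cover all points at which every $\Phi_a$ has a cyclic vector. The theorem makes no claim about the other points, for instance about those where $\Phi_a=0$ for a block with $d_a>1$.

For $N=2$ the first $n$ flows give all the Stäckel Hamiltonians. In general $D$ can be much larger than the number of flows in \eqref{lin}. We now show that the higher flows supply the rest.

\begin{theorem}\label{rank}
Assume \eqref{bal}. Exactly $D$ of the Hamiltonians $h_{a,k}$, $k\geqslant1$, are functionally independent. At a generic point of $\M_n$, the flows of the hierarchy and the flows of the Stäckel system \eqref{sep} span the same $D$-dimensional space. They have $\dim\M_n-D$ independent common integrals, namely the $H_k$ and the free entries of $p$.
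\end{theorem}

\begin{proof}
Let $\partial$ be a linear combination of the $\partial/\partial H_k$, with coefficients in $\C(H)$, that annihilates all $h_{a,k}$. We have to show that $w:=\partial F\in W\otimes\C(H)$ is zero.

As $w_1=1$, the polynomial $F$ is irreducible over $\C(H,\lambda)$. Let $\rho_1,\dots,\rho_N$ be its roots in an algebraic closure of $\C(H)((\lambda^{-1}))$, and extend $\partial$ to this field with $\partial\lambda=0$. Then
\[
y_j:=\partial\rho_j=-\frac{w(\lambda,\rho_j)}{F_\mu(\lambda,\rho_j)} .
\]
The roots of the $a$-th Hensel factor add up to $d_a\theta_a+\sum_{k\geqslant1}h_{a,k}\lambda^{-k}$. So for each $a$ the corresponding $y_j$ add up to zero.

The Galois group $\Gamma$ of $F$ over $\C(H,\lambda)$ permutes the $y_j$ in the same way as the roots. The linear relations among the $y_j$ with complex coefficients therefore form a $\Gamma$-submodule of $\C^N$. It contains $(1,\dots,1)$ and a vector that is not proportional to it. If $\Gamma$ is doubly transitive, then $\C^N$ is the sum of the trivial module and one nontrivial irreducible module. In that case the submodule is all of $\C^N$, so every $y_j$ vanishes. Then $w$ has $N$ distinct roots and degree less than $N$ in $\mu$, whence $w=0$.

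For $N=2$, double transitivity follows from irreducibility. It also holds if $n_1\geqslant1$. Indeed, $W$ then contains $1$ and $\psi_1$, which is monic of degree one in $\mu$. For $\rho\neq\rho'$, the equations $F(\lambda,\rho)=F(\lambda,\rho')=0$ can be solved uniquely for the coefficients of $1$ and $\psi_1$. Hence the variety of all $(H,\lambda,\rho,\rho')$ with $\rho\neq\rho'$ that satisfy them is irreducible, and $\Gamma$ is transitive on ordered pairs of distinct roots.

Number the blocks so that $d_1\geqslant d_2\geqslant\cdots$. If $d_1>d_2$, then $n_1=n_0+1$. If $d_1=d_2$, then $n_1=n(N-2d_1)+(n-1)(d_1-1)$. So the only case left is $s=2$, $n=1$, $d_1=d_2$. By Lemma~\ref{basis}, we then have
\[
F=\prod_{i=1}^{d_1}\bigl((\mu-\theta_1)(\mu-\theta_2)-\kappa_i\bigr),
\]
and up to signs the $H_k$ are the elementary symmetric functions of the $\kappa_i$. With $\delta=\theta_1-\theta_2$,
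\[
\sum_{k\geqslant1}h_{1,k}\lambda^{-k}=\frac\delta2\sum_i\Bigl(\sqrt{1+4\kappa_i/\delta^2}-1\Bigr)=\frac12\sum_{j\geqslant1}\binom{1/2}{j}4^j\,\delta^{1-2j}\sum_i\kappa_i^j .
\]
None of the binomial coefficients is zero. Hence $\partial$ annihilates all power sums of the $\kappa_i$, and $\partial=0$.

This proves the first assertion. The others follow from it and from Theorem~\ref{main}.
\end{proof}

\section{Stationary systems with a large block}\label{s6}

Suppose now that \eqref{bal} fails. It can fail for only one block, say the first. Write $V_1=V_1'\oplus V''$, where
\[
d_1':=\dim V_1'=n(N-d_1),\qquad d'':=\dim V''=d_1-d_1'>0 .
\]
Put $V_{>}=V_2\oplus\dots\oplus V_s$ and $V'=V_1'\oplus V_{>}$. Let $\M_n'$ be the stationary manifold of the hierarchy on $V'$ with the same $\alpha_a$ and $\theta_a$. We mark its objects by primes. Its multiplicities $(d_1',d_2,\dots,d_s)$ are balanced.

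Consider the linear map
\[
\Xi:V_1\to(V_{>})^n,\qquad y\mapsto(Qy,Q^{(1)}y,\dots,Q^{(n-1)}y),
\]
and let $\Xi'$ and $\Xi''$ be its restrictions to $V_1'$ and $V''$. The matrix $\Xi'$ is square. Let $\M_n^*\subset\M_n$ be the dense open set where it is invertible. On this set put
\[
T=-(\Xi')^{-1}\Xi'':V''\to V_1',
\]
and extend $T$ by zero on $V'$. The matrix $k=1+T$ commutes with all $E_a$. With respect to $V=V'\oplus V''$ we have
\begin{equation}\label{tri}
k^{-1}Q^{(j)}k=\begin{pmatrix}Q'^{(j)}&0\\ \eta_j&0\end{pmatrix},\qquad j=0,\dots,n-1,
\end{equation}
where $\eta_j$ vanishes on $V_1'$. The $Q'^{(j)}$ are the jet coordinates of a point of $\M_n'$, with the same matrix $\Xi'$. So $(Q'^{(j)},\eta_j,T)$ are global coordinates on $\M_n^*$, subject only to $\det\Xi'\neq0$. The $\eta_j$ have $d_1'd''$ free entries in total.

The recursion \eqref{rec} preserves the shape \eqref{tri}. Truncating $g$ after $\lambda^{-n}$, we get
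\[
g=k\tilde gk^{-1},\qquad \tilde g=\begin{pmatrix}g'&0\\ *&1\end{pmatrix},\qquad k^{-1}Lk=\begin{pmatrix}L'&0\\ *&\theta_1\end{pmatrix},
\]
where the stars are linear in $\eta$. Hence $\det(\mu-L)=(\mu-\theta_1)^{d''}\det(\mu-L')$. Comparing the Hensel factors gives $h_{a,j}=h'_{a,j}$ for all $a$ and $j$.

Let $\Sigma:V_1'\to V''$ be the corresponding block of $\Phi$. It is also the same block of $k^{-1}\Phi k=-(\res\tilde g\Theta\tilde g^{-1})^{\dg}$. Thus $\Sigma$ is linear in $\eta$ and does not depend on $T$. Since $k^{-1}dk=dT$, we have
\[
g^{-1}dg=k\bigl(\tilde g^{-1}d\tilde g+\tilde g^{-1}dT\,\tilde g-dT\bigr)k^{-1},
\]
and \eqref{pot} gives $\vartheta=\vartheta'-\tr(\Sigma\,dT)$. Consequently
\begin{equation}\label{split}
\omega=\omega'+\tr(dT\wedge d\Sigma).
\end{equation}
As $\omega$ is nondegenerate, the map $(Q'^{(j)},\eta_j,T)\mapsto(Q'^{(j)},\Sigma,T)$ has an invertible differential everywhere on $\M_n^*$. So the linear map $\eta\mapsto\Sigma$ is invertible at every point. We have proved the following theorem.

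\begin{theorem}\label{large}
Let $d_1>n(N-d_1)$. The map $L\mapsto(L',T,\Sigma)$ is an isomorphism of $\M_n^*$ onto $\{L'\in\M_n':\det\Xi'\neq0\}\times\C^{2d_1'd''}$, with the symplectic form \eqref{split}. All flows fix $T$ and $\Sigma$ and act on $L'$ as the flows of the balanced stationary system on $\M_n'$.

Hence, on a dense open set, the stationary system is the product of a trivial system and the Stäckel system \eqref{sep} with multiplicities $(n(N-d_1),d_2,\dots,d_s)$. Its number of independent flows is given by \eqref{D} for these multiplicities.
\end{theorem}

\begin{example}
Let all $d_a=1$, which is the $N$-wave hierarchy. Then $n_l=n(N-1-l)$ and $D=nN(N-1)/2$. The space $W$ is spanned by the monomials $\lambda^i\mu^j$ with $i+nj<n(N-1)$. So $\mathcal S$ is Haiman's chart \cite{Hai} of the partition $(n(N-1),\dots,2n,n)$, and Theorem~\ref{main} identifies it with the whole stationary manifold. Charts that are affine spaces are studied in \cite{Hui}, and Poisson structures on the chart with $n=1$ in \cite{MPS}.

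Take $N=2$, $\theta_1=-\lambda^n$, $\theta_2=\lambda^n$, and choose the bases so that $v=(1,-1)^T$ in the coordinates of \cite{BMS}. If $L$ has the rows $(\mathbb A,\mathbb B)$ and $(\mathbb C,-\mathbb A)$, then
\[
I=\Bigl(-\mathbb A+\tfrac12(\mathbb B-\mathbb C),\ \mu-\tfrac12(\mathbb B+\mathbb C)\Bigr).
\]
The coefficients of the first generator are the Viète coordinates, and \eqref{curve} is \eqref{old} up to the signs and numbering of the $H_k$. This recovers the theorem of \cite{BMS}.
\end{example}

\begin{example}
The $d\times d$ matrix NLS hierarchy has multiplicities $(d,d)$, which are balanced for all $n$. For $\theta_{1,2}=\mp\lambda^n$ the separation curve is
\[
(\mu^2-\lambda^{2n})^d+\sum_{j=1}^d(\mu^2-\lambda^{2n})^{d-j}\bigl(G_j(\lambda)+\mu\tilde G_j(\lambda)\bigr)=0,
\]
where $\deg G_j\leqslant(n-1)j$ and $\deg\tilde G_j\leqslant(n-1)j-n$. The coefficients of these polynomials are the $D=nd^2-d(d-1)$ Stäckel Hamiltonians. The trivial factor has dimension $2d(d-1)$.
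\end{example}

\begin{example}
The $d$-component vector NLS hierarchy has multiplicities $(1,d)$. Take $A=E_1$, $\theta_1=\lambda^n$ and $\theta_2=0$. For $d\leqslant n$ the separation curve is
\[
\mu^{d}(\mu-\lambda^n)+\sum_{j=1}^{d}\sum_{i=0}^{n-j}H_{ji}\lambda^i\mu^{d-j}=0,\qquad D=nd-\tfrac12d(d-1).
\]
By Theorem~\ref{large}, all $d\geqslant n$ lead to the same Stäckel system, with $n(n+1)/2$ degrees of freedom.

Let $n=d=2$, and let the off-diagonal blocks of $Q$ be the row $q=(q_1,q_2)$ and the column $r=(r_1,r_2)^T$. The stationary flow is $q_{xx}=2(qr)q$, $r_{xx}=2(qr)r$, on a manifold of dimension $8$. We have
\[
L=\begin{pmatrix}\lambda^2-qr&\lambda q+q_x\\ \lambda r-r_x&rq\end{pmatrix},\qquad \Phi_2=r_xq-rq_x .
\]
The curve is $\mu^3-\lambda^2\mu^2+(H_{11}\lambda+H_{10})\mu+H_{20}=0$, where
\[
H_{11}=qr_x-q_xr,\qquad H_{10}=q_xr_x-(qr)^2,\qquad H_{20}=(q_xr)(qr_x)-(qr)(q_xr_x).
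\]
The first two flows have the Hamiltonians $h_{1,1}=-H_{11}$ and $h_{1,2}=-H_{10}$. For $v=(1,1,0)^T$, the set $\M_2^\circ$ is given by
\[
b:=q_1r_{2,x}-r_2q_{1,x}\neq0 .
\]
On this set the polynomial \eqref{B} is cubic and gives three pairs $(\lambda_i,\mu_i)$. By \eqref{darb}, the fourth canonical pair consists of the integrals $b$ and $(q_2r_{2,x}-r_2q_{2,x})/b$.
\end{example}

\end{document}
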